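\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ca}{\mathcal{A}}

\begin{document}

\title{Conformal immersions $S^2\to\R^3$ with prescribed mean curvature: Existence without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct nowhere vanishing solutions of $D\psi=H|\psi|^2\psi$ on $S^2$, and hence unbranched conformal immersions with mean curvature $H>0$, with no pinching or smallness assumption on $H$. Our topological criterion contains the existence theorem of T. Xu and yields the index counting condition of Chang and Yang. Every even positive $C^2$ function is realized as well. The surfaces are embedded if $\Delta\log H\ge-2$. The proof uses a Perron--Frobenius property of the Dirac operator on $S^2$ and an explicit bound for the Willmore energy.
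\end{abstract}

\section{Introduction}

A surface in Euclidean space is determined by its two fundamental forms, and it is a classical problem to decide which part of this information can be chosen freely. Choosing the metric gives the isometric immersion problem. Choosing the conformal class and the mean curvature gives an elliptic problem, which on the sphere reads as follows.

\begin{Ques}
Which positive functions $H$ on $S^2$ are the mean curvature of a conformal immersion, or of a conformal embedding, $(S^2,g_{S^2})\to\R^3$?
\end{Ques}

Let $D$ be the Dirac operator of the round metric. By the spinorial Weierstra\ss\ representation \cite{Fr}, such immersions $F$ correspond to solutions without zeros of
\begin{equation}\label{main}
D\psi=H|\psi|^2\psi\quad\text{on }S^2 .
\end{equation}
The induced metric is $|\psi|^4g_{S^2}$, and the Willmore energy is $\cw=\int_{S^2}H^2|\psi|^4d\vol$. Some hypothesis on $H$ is needed, because of the Kazdan--Warner type obstruction of \cite{AHA}.

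Xu \cite{Xu} solved \eqref{main} for a class of volcano-shaped functions whose crater stays above $\frac12H_{max}$. This pinching keeps the energy below that of two bubbles. It is used both to control concentration and to exclude zeros of $\psi$.

\begin{Ques}
Can zeros and multiple bubbles be excluded at arbitrary energy?
\end{Ques}

We show that they can, if one works with first eigenspinors. Call an immersion $F:S^2\to\R^3$ \emph{Alexandrov} if it extends to an orientation preserving immersion of the closed unit ball. Mean curvature is normalized to be $1$ for the standard sphere, and $\Delta=\operatorname{div}\nabla$ is the round Laplacian. Our first result concerns the nodal set.

\begin{Thm}\label{PF}
Let $r$ be a smooth positive function on $S^2$, and let $\lambda(r)$ be the least positive eigenvalue of $D\psi=\lambda r\psi$. Its eigenspace has complex dimension two. Every nontrivial element of it is nowhere zero and represents an Alexandrov immersion.
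\end{Thm}

The second result gives a priori estimates in this class.

\begin{Thm}\label{apriori}
\begin{itemize}
\item[$(1)$] Every smooth conformal Alexandrov immersion of $S^2$ with mean curvature $H>0$ satisfies
\begin{equation}\label{Wbound}
\cw\Big(\frac{\cw}{4\pi}-1\Big)\le-\int_{S^2}H|\psi|^2\,\Delta\log H\,d\vol,
\qquad \int_{S^2}H|\psi|^2d\vol\le4\pi .
\end{equation}
\item[$(2)$] Let $F_n$ be such immersions, with mean curvatures $H_n\to H$ in $C^2$. Suppose $H>0$ and $|\nabla H|+|\Delta H|>0$ everywhere. Then, after translations, a subsequence converges in $C^2$ to a conformal Alexandrov immersion with mean curvature $H$.
\end{itemize}
\end{Thm}

By an \emph{Alexandrov solution} we mean a nowhere vanishing $C^1$ solution of \eqref{main} that represents an Alexandrov immersion and satisfies \eqref{Wbound}. For smooth $H$ such a solution is smooth and the last requirement is automatic.

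\begin{Rem}\label{embedded}
With $\kappa=\max(-\Delta\log H)$, \eqref{Wbound} gives $\cw\le2\pi(1+\sqrt{1+4\kappa})$. If $\Delta\log H\ge-2$, it gives $\cw<8\pi$, since $\Delta\log H\not\equiv-2$. Every Alexandrov solution then represents an embedding, by the Li--Yau inequality \cite[Theorem 6]{LY}.
\end{Rem}

For the existence theorem, let $\ch=\{H=H_{max}\}$. We impose the following condition.

\begin{itemize}
\item[$(N)$] \emph{There are $d\in(0,H_{max})$ and a compact domain $N\subset\{H\ge d\}$ with $C^1$ boundary, possibly disconnected, such that:}
\begin{itemize}
\item[(i)] \emph{at no point of $\partial N$ is $\nabla H$ a nonnegative multiple of the outer normal;}
\item[(ii)] \emph{$\Delta H<0$ at the critical points in $N\setminus\ch$, and $\Delta H>0$ at the critical points in $\{H\ge d\}\setminus N$;}
\item[(iii)] \emph{$N$ is not a retract of $\{H\ge d\}$.}
\end{itemize}
\end{itemize}
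The ratio $H_{max}/d$ is arbitrary, and $\{H\ge d\}$ may be the whole sphere.

\begin{Thm}\label{existence}
If $H\in C^2(S^2)$ is positive and satisfies $(N)$, then \eqref{main} has an Alexandrov solution with
\begin{equation}\label{energy}
\frac{4\pi}{H_{max}}<\int_{S^2}H|\psi|^4d\vol\le\frac{4\pi}{d}.
\end{equation}
Thus $H$ is the mean curvature of a conformal immersion without branch points. This immersion is an embedding if $d\ge\frac12H_{max}$ or if $\Delta\log H\ge-2$.
\end{Thm}

\begin{Rem}
Theorem \ref{existence} contains \cite[Theorem 1.3]{Xu}, including the energy estimate and the resulting embeddedness. The hypotheses there are as follows. For some $d>\max\{\frac12H_{max},H_{min}\}$, the set $\ch$ is contractible in $\{H\ge d\}$ but not in a small neighborhood of $\ch$. Moreover, $(d,H_{max})$ contains no critical value, and the critical points at level $d$ have positive definite Hessian. In that case $(N)$ holds with $N=\{H\ge d'\}$ and $d'$ close to $H_{max}$, because a retraction would make $\ch$ contractible in $N$.
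\end{Rem}

\begin{Cor}\label{cor}
Let $H\in C^2(S^2)$ be positive. Equation \eqref{main} has an Alexandrov solution in each of the following cases.
\begin{itemize}
\item[$(1)$] $|\nabla H|+|\Delta H|>0$, and the total index of $\nabla H$ in $\{\Delta H<0\}$ is not $1$. For a Morse function this means
\[
\sum_{\nabla H(x)=0,\ \Delta H(x)<0}(-1)^{\operatorname{ind}(H,x)}\ne1 .
\]
\item[$(2)$] $H$ is a smooth Morse function with distinct critical values and $|\nabla H|+|\Delta H|>0$, and $\Delta H(x)>0$ at some saddle $x$ that joins two components of $\{H>H(x)\}$.
\item[$(3)$] $H$ is invariant under a subgroup of $O(3)$ with no common fixed point on $S^2$. For instance, $H(-x)=H(x)$.
\end{itemize}
\end{Cor}

The number of joining saddles is one less than the number of local maxima. So a positive Morse function with distinct critical values and $|\nabla H|+|\Delta H|>0$ is realized, except possibly when its saddles with $\Delta H<0$ are exactly its joining saddles. As an example for (3), take $H=a^2-x_3^2$ with $a>1$. Then $\Delta\log H>-2$, so $H$ is realized by an embedding, although $H_{max}/H_{min}\to\infty$ as $a\to1$.

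Let us compare these results with earlier work. Isobe \cite{Is} and Isobe--Xu \cite{IX} treat $H=1+\eps Q$ with $\eps$ small. In \cite[Theorem 1.1]{IX} the index counting condition gives existence for generic Morse functions $Q$. Corollary \ref{cor}(1) removes the smallness, the genericity and the Morse assumption on $S^2$. Anderson \cite{An} obtains an area bound and realizes any positive $H$, but only up to an undetermined affine function and with possible branch points. Recently Xu \cite{Xu2} extended the pinched theorem of \cite{Xu} to $S^m$, $m\ge3$, and Li--Tang \cite{LT} proved compactness in those dimensions near the energy of one bubble. Theorem \ref{apriori}(2) needs no energy bound. Examples of non-compactness for \eqref{main} are given in \cite{ISX}. Our arguments are two-dimensional, and we claim embeddedness only under the stated conditions.

The models for Corollary \ref{cor} are results on the Nirenberg problem. Part (1) corresponds to \cite{CY,CGY}, and part (3) to Moser's theorem \cite{Mo}. Topological conditions beyond the index count appear in \cite{AB,Ji}.

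We now outline the method. As in Ammann's work \cite{Am}, the unknown is the weight $r=H|\psi|^2$, the functional is built from $\lambda(r)$, and we pass through subcritical problems. Hijazi and Montiel \cite{HM} showed that mean convex boundaries give first eigenspinors. Theorem \ref{PF} is a converse, proved by a continuity argument in which least area discs exclude branch points. Alexandrov immersions were used earlier in connection with these data in \cite{An2}. Estimate \eqref{Wbound} comes from one test spinor, a refinement of the Killing test spinors of Agricola and Friedrich \cite{AF}. It also shows that a concentrating sequence of solutions consists of exactly one bubble. Near one bubble we use a pseudo-gradient in the manner of Bahri and Coron \cite{BC}, together with a barycenter argument as in \cite{Xu}.

Section \ref{prelim} collects known facts. Theorem \ref{PF} is proved in Section \ref{nodal}, Theorem \ref{apriori} in Section \ref{cc}, and the existence results in Section \ref{proofs}. An expansion near one bubble is deferred to the Appendix.

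\section{Notation and known results}\label{prelim}

\subsection{The Dirac operator with a weight}

From now on, integrals without a stated measure and the norms $\|\cdot\|_s$ refer to the round measure of \emph{total mass one}. We write $(\cdot,\cdot)$ for the real part of the hermitian product. The spectrum of $D$ is $\{\pm1,\pm2,\dots\}$, and $D^{-1}$ maps $L^s$ to $W^{1,s}$ for $1<s<\infty$. In particular it maps $L^{4/3}$ to $L^4$. The space $\ker(D-1)$ consists of the Killing spinors, $\nabla_X\xi=-\frac12X\cdot\xi$, whose pointwise inner products are constant. For such a $\xi$ and a real function $v$,
\begin{equation}\label{killing}
D(v\xi)=v\xi+\nabla v\cdot\xi,\qquad D(\nabla v\cdot\xi)=-(\Delta v)\xi,\qquad(\xi,\nabla v\cdot\xi)=0 .
\end{equation}

A \emph{weight} is a smooth positive function $r$. Weights carry the $C^\infty$ topology unless we say otherwise. In dimension two the compact operator $r^{1/2}D^{-1}r^{1/2}$ has symmetric spectrum, so its norm on $L^2$ is $1/\lambda(r)$. Hence
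\begin{equation}\label{rayleigh}
\lambda(r)\int(D^{-1}f,f)\le\int\frac{|f|^2}{r}\qquad\text{for all } f\in L^2,
\end{equation}
and $\lambda$ is continuous under $L^2$ convergence of weights. For a conformal diffeomorphism $\phi$ with conformal factor $|\phi'|$, put $\phi^*r=|\phi'|\,r\circ\phi$. The M\"obius group preserves $\|r\|_2$ and $\lambda(r)$.

\subsection{Surfaces}

We recall the Weierstra\ss\ representation \cite{Fr,Ta}. In a stereographic coordinate $z$, a spinor corresponds real-linearly to a pair of complex functions $(\psi_1,\psi_2)$. With $\hat r=2r/(1+|z|^2)$, the equation $D\psi=r\psi$ and the associated map $F_\psi:S^2\to\R^3$ are given by
\begin{equation}\label{weier}
2\partial_{\bar z}\psi_1=-\hat r\bar\psi_2,\quad 2\partial_{\bar z}\psi_2=\hat r\bar\psi_1,\qquad
2\partial_zF_\psi=\big(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\big).
\end{equation}
Where $\psi\ne0$, this map is a conformal immersion with metric $|\psi|^4g_{S^2}$ and mean curvature $r/|\psi|^2$. The Gau\ss\ curvature is at most the squared mean curvature, that is,
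\begin{equation}\label{gauss}
1-\Delta\log|\psi|^2\le r^2 .
\end{equation}
Every conformal immersion arises in this way, from the restriction of a parallel spinor of $\R^3$. Multiplying $\psi$ by a nonzero quaternion rotates and dilates $F_\psi$.

We use the following published results.

\begin{itemize}
\item[(HM)] (Hijazi--Montiel \cite{HM}, applied to a flat $3$-ball.) If $F_\psi$ is a smooth Alexandrov immersion with mean curvature $H>0$, then $\lambda(H|\psi|^2)=1$. The eigenspace comes from the parallel spinors, so it consists of the quaternionic multiples of $\psi$.
\item[(MY)] (Meeks--Yau \cite{MY}.) In a smooth Riemannian $3$-ball whose boundary has positive mean curvature, every smooth Jordan curve on the boundary bounds a properly embedded disc of least area.
\item[(S)] (Schoen \cite{Sc}.) On a stable orientable minimal surface immersed in $\R^3$, the second fundamental form is bounded by a universal constant divided by the intrinsic distance to the boundary.
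\item[(DM)] (De Lellis--M\"uller \cite{DM}.) Let $\Sigma_n\subset\R^3$ be smooth spheres of area $4\pi$ with $\cw\to4\pi$. Then their mean curvatures satisfy $\|H_n-1\|_{L^2(\Sigma_n)}\to0$. After translations, they have conformal parametrizations converging in $W^{2,2}$ to the standard embedding.
\end{itemize}

\subsection{Coordinates near the bubbles}

For $p\in S^2$ let $z$ be a stereographic coordinate with $z(p)=0$. For $0<\eps\le1$ set
\[
\phi_{p,\eps}(z)=\eps z,\qquad b_{p,\eps}=\frac{\eps(1+|z|^2)}{\eps^2+|z|^2},\qquad\text{so that }\phi_{p,\eps}^*b_{p,\eps}=1 .
\]
The \emph{bubbles} $b_{p,\eps}$ form the M\"obius orbit of $1$. This is a hyperbolic $3$-space with polar coordinates $(p,|\log\eps|)$, and $b_{p,\eps}\rightharpoonup0$ in $L^2$ as $\eps\to0$. The positive multiples of bubbles form a submanifold of $L^2$ whose tangent space at $1$ is spanned by $1,x_1,x_2,x_3$. Scalings and M\"obius maps act on it transitively, by similarities of $L^2$.

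The tubular neighborhood theorem therefore gives a $\delta_*>0$ with the following properties. Let $\cu$ be the set of weights of the form
\begin{equation}\label{coord}
\phi_{p,\eps}^*r=t(1+w),\qquad t>0,\quad w\perp1,x_1,x_2,x_3,\quad\delta:=\|w\|_2<\delta_* .
\end{equation}
Then $\cu$ is $L^2$-open, and $tb_{p,\eps}$ is uniquely and continuously determined by $r\in\cu$. This defines $\delta(r)$, $\eps(r)$ and, if $\eps(r)<1$, also $p(r)$. By homogeneity the continuity is uniform: if $\delta(r)\le\delta_*/2$, $\eps(r)\le\frac12$ and $\|r'-r\|_2\le\eta\|r\|_2$ with $\eta$ small, then $r'\in\cu$ and $\delta$, $\log\eps$, $p$ change by $O(\eta)$.

\section{The nodal set of a first eigenspinor}\label{nodal}

If $F_n$ is a smooth Alexandrov immersion, we write $\bar F_n$ for a smooth extension and $\Omega_n$ for the ball with the flat metric induced by $\bar F_n$.

\begin{Lem}\label{openclosed}
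The Alexandrov property is $C^1$-open. If smooth Alexandrov immersions $F_n$ converge in $C^2$ to an immersion $F$ with positive mean curvature, then $F$ is Alexandrov.
\end{Lem}

\begin{proof}
For openness, extend the difference of the two immersions into a collar by a cut-off function.

For the second claim, let $\kappa$ bound the principal curvatures of all $F_n$ in absolute value. Let $t_n$ be the supremum of those $t$ for which the inward normal exponential map embeds $S^2\times[0,t]$ in $\Omega_n$. Suppose $t_n<1/\kappa$ with $n$ large. The parallel surface at distance $t_n$ is then immersed, and its mean curvature is positive because $\kappa_i/(1-t_n\kappa_i)\ge\kappa_i$. Two of its sheets touch with opposite normals, each lying on the inner side of the other. At the contact point the sum of their mean curvatures is at most zero, a contradiction.

So $t_n\ge1/\kappa$. On $S^2\times[0,\frac1{2\kappa}]$ we have $\bar F_n=F_n-t\nu_n$, where $\nu_n$ is the outer normal, and the differential of this map is uniformly nondegenerate. Fix a cut-off function $\chi$ supported in $[0,\frac1{2\kappa})$ with $\chi(0)=1$. For large $n$, the map $\bar F_n+\chi(t)(F-F_n)$ is an immersion extending $F$.
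\end{proof}

\begin{Lem}\label{annulus}
Let $F_n$ be smooth Alexandrov immersions with positive mean curvature. Suppose that, on annuli in $S^2$ identified with $\ca=\{\frac12\le|z|\le2\}$, they converge in $C^1$ to $z\mapsto(z^m,0)\in\C\times\R$, where $m\ge1$. Then $m=1$.
\end{Lem}

\begin{proof}
Let $n$ be large, and let $\varpi:\Omega_n\to\C$ be the horizontal part of $\bar F_n$. By (MY), the outer and inner circles of $\ca$ bound properly embedded least area discs $\Sigma_+$ and $\Sigma_-$ in $\Omega_n$. Their images in $\R^3$ are stable minimal surfaces and lie in the convex hulls of their boundaries. Hence $|\varpi|<1$ on $\Sigma_-$, and the height tends to zero uniformly on $\Sigma_+$.

By (S), the curvature of $\Sigma_+\cap\{|\varpi|\le\frac32\}$ is bounded independently of $n$. Together with the height bound, this makes the tangent planes almost horizontal where $|\varpi|\le\frac54$. Thus $\varpi$ is a proper local diffeomorphism from $\Sigma_+\cap\{|\varpi|<\frac54\}$ to the disc of radius $\frac54$. It is therefore injective on each component of that set.

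The set $\gamma=\ca\cap\{|\varpi|=1\}$ is a circle on which $\varpi$ is $m$-to-one. One of the two vertical directions points strictly into $\Omega_n$ along all of $\ca$. From $x\in\gamma$, follow the straight segment in this direction until it first returns to $\partial\Omega_n$. The return point is not in $\ca$, so $\Sigma_+$ or $\Sigma_-$ separates it from $x$. The segment has $|\varpi|=1$ and misses $\Sigma_-$. Hence it meets $\Sigma_+$, for the first time at a point $h(x)$.

This intersection is transversal and interior, so $h$ is continuous. It is injective, because $x$ is the first boundary point on the reversed segment. The connected set $h(\gamma)$ lies in one component of $\Sigma_+\cap\{|\varpi|<\frac54\}$. Therefore $\varpi|_\gamma=\varpi\circ h$ is injective, and $m=1$.
\end{proof}

\begin{Prop}\label{nozero}
Let $\psi_n$ represent smooth Alexandrov immersions with positive mean curvature. Suppose $\psi_n\to\psi$ locally uniformly outside a finite set, where $0\not\equiv\psi\in W^{1,s}(S^2)$, $s>2$, and $D\psi=r\psi$ with $r$ real and bounded. Then $\psi$ has no zero on $S^2$.
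\end{Prop}

\begin{proof}
By \eqref{weier} and the Carleman similarity principle \cite[Section 2.3]{MS}, the pair $(\psi_1,\psi_2)$ is locally a continuous invertible complex matrix times a holomorphic vector. At a zero we therefore have $(\psi_1,\psi_2)=z^k(c+o(1))$ with $k\ge1$ and $c\ne0$. Then $2\partial_zF_\psi=z^{2k}(v+o(1))$, where $v\in\C^3$ is nonzero and isotropic.

Let $s_n\to0$ slowly enough. After translations, the maps $s_n^{-2k-1}F_{\psi_n}(s_nz)$ converge in $C^1(\ca)$ to $\operatorname{Re}(vz^{2k+1})/(2k+1)$. Up to a rotation and a dilation this is $(z^{2k+1},0)$, contrary to Lemma \ref{annulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PF}]
Put $r_t=1-t+tr$. Let $I$ be the set of $t\in[0,1]$ for which some first eigenspinor of $r_t$ is nowhere zero and represents an Alexandrov immersion. By (HM), the whole assertion of the theorem holds for $r_t$ when $t\in I$. Clearly $0\in I$.

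If $t_n\to t$, any normalized first eigenspinors of $r_{t_n}$ subconverge smoothly to a first eigenspinor of $r_t$. Hence $I$ is open, by the first part of Lemma \ref{openclosed}. It is closed by Proposition \ref{nozero} and the second part of that lemma. So $1\in I$.
\end{proof}

We record some consequences. Write $\psi_r$ for a first eigenspinor. Once normalized, $|\psi_r|^2$ is uniquely determined and depends continuously on $r$. It is $O(3)$-equivariant, as one sees by applying (HM) to $\gamma^{-1}\circ F_{\psi_r}\circ\gamma$ for $\gamma\in O(3)$. Since the multiplicity is constant, $\lambda$ is differentiable along smooth curves of weights, with
\begin{equation}\label{variation}
\frac{\dot\lambda}{\lambda}=-\frac{\int\dot r|\psi_r|^2}{\int r|\psi_r|^2}.
\end{equation}
Finally, $\omega(r):=\lambda(r)^2\int r^2$ is the Willmore energy of $F_{\psi_r}$ divided by $4\pi$. In particular $\omega(r)\ge1$, which is B\"ar's inequality \cite{Ba}.

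\begin{Lem}\label{stability}
If $\lambda(r_n)=1$ and $\omega(r_n)\to1$, then $\|r_n-b_n\|_2\to0$ for suitable bubbles $b_n$.
\end{Lem}

\begin{proof}
For large $n$ the surfaces are embedded, by \cite{LY}. Scale them to area $4\pi$, and let $F_{\psi_{r_n}}\circ\phi_n$ be the parametrizations given by (DM), with conformal factors $h_n$ and mean curvatures $H_n$. Then $\phi_n^*r_n-1=(H_n-1)h_n+(h_n-1)\to0$ in $L^2$.
\end{proof}

\section{Energy bounds and a concentration-compactness alternative}\label{cc}

For smooth $H>0$, $\tau\ge0$ and $q=2+\tau$, consider the scale invariant functional
\[
E(r)=E_{H,\tau}(r)=\lambda(r)^q\int\frac{r^q}{H}.
\]
By \eqref{variation}, a weight is critical if and only if $r^{1+\tau}$ is proportional to $H|\psi_r|^2$. We normalize critical weights and their eigenspinors by
\begin{equation}\label{critical}
\lambda(r)=1,\qquad D\psi=r\psi,\qquad r^{1+\tau}=H|\psi|^2 .
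\end{equation}
For $\tau=0$ this is \eqref{main}, and $E(r)=\int H|\psi|^4$.

\begin{Prop}\label{key}
Assume \eqref{critical}. Let $\omega=\int r^2$, and let $v$ solve $-\Delta v=r^2-\omega$, $\int v=0$. Then $\int r\le1$ and
\begin{equation}\label{keyineq}
\omega(\omega-1)+\frac12\int r\,|\nabla(\log r-v)|^2\le-\int r\,\Delta\log H .
\end{equation}
\end{Prop}

\begin{proof}
Let $\xi$ be a unit Killing spinor. By \eqref{killing}, $D^{-1}(r\xi)=(\int r)\xi+\nabla y\cdot\xi$, where $-\Delta y=r-\int r$. So \eqref{rayleigh} with $f=r\xi$ gives $(\int r)^2\le\int r$.

Now take $f=r^2\xi+D(r\xi)$. By \eqref{killing},
\[
f=(r^2+r)\xi+\nabla r\cdot\xi,\qquad D^{-1}f=(\omega+r)\xi+\nabla v\cdot\xi .
\]
Using $\int\nabla r\cdot\nabla v=\int r^3-\omega\int r$, we find
\[
Q:=\int\frac{|f|^2}{r}-\int(D^{-1}f,f)=\int\Big(\frac{|\nabla r|^2}{r}+r-r^3\Big)-\omega(\omega-1).
\]
The operator $B=1-r^{1/2}D^{-1}r^{1/2}$ satisfies $0\le B\le2$, and hence $B^2\le2B$. Applied to $r^{-1/2}f$, this gives
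\[
2Q\ge\int r\Big|\frac fr-D^{-1}f\Big|^2=\int r\,\big|(1-\omega)\xi+\nabla(\log r-v)\cdot\xi\big|^2\ge\int r\,|\nabla(\log r-v)|^2 .
\]
Finally, \eqref{critical} and \eqref{gauss} yield
\[
\int\frac{|\nabla r|^2}{r}\le(1+\tau)\int\frac{|\nabla r|^2}{r}=-\int r\,\Delta\log(H|\psi|^2)\le\int(r^3-r)-\int r\,\Delta\log H .
\]
The last three displays prove \eqref{keyineq}.
\end{proof}

Next we deform weights near a bubble. Let $r\in\cu$ be as in \eqref{coord}, with $\eps<1$. For $V\in T_pS^2$ and $\sigma=\pm1$ consider the conformal vector field
\begin{equation}\label{field}
X(x)=(p\times V)\times x+\sigma\big(p-(p\cdot x)x\big).
\end{equation}
Its first term is a rotation that moves $p$ with velocity $V$. Its second term generates $z\mapsto e^{-\sigma s}z$. Let $\Phi_s$ be a smooth path of M\"obius maps that starts at the identity with velocity $X$. Given $L>0$, define weights $r^s$, $s\ge0$, by
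\begin{equation}\label{deform}
(\Phi_s\circ\phi_{p,\eps})^*r^s=t(1+e^{-Ls}w).
\end{equation}

In the rest of this section, $H\in C^2$ is positive, $H_n\to H$ in $C^2$ with $H_n$ smooth, $0\le\tau_n\to0$, and $E_n=E_{H_n,\tau_n}$. The next lemma is proved in the Appendix.

\begin{Lem}\label{expansion}
Given $H$, $C_0$ and $\Lambda\ge1$, there are $L,c,C>0$ with the following property. Let $r_n\in\cu$ satisfy $E_n(r_n)\le C_0$, $\delta(r_n)\to0$ and $\eps(r_n)\to0$. Drop the index $n$ from $r,p,\eps,\delta,w,\tau$, and put
\[
a=|\nabla H_n(p)|,\qquad\ell=|\log\eps|,\qquad\Gamma=\int\big((1+w)^{1+\tau}-1\big)w\ \ge\delta^2 .
\]
Then there are numbers $A=A_n$ such that, for large $n$,
\begin{equation}\label{value}
E_n(r)=(1+o(1))\frac{A\,\eps^{-\tau}}{H(p)},\qquad 1-o(1)\le A\le\min\{C,\ 1+o(1)+C\Gamma\}.
\end{equation}
If moreover $|V|\le\Lambda a$ and $V\cdot\nabla H_n(p)\ge a^2/\Lambda$, then
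\begin{equation}\label{slope}
A\,\frac{d}{ds}\Big|_{s=0}\log E_n(r^s)\le-\Gamma-ca^2+(\sigma A+o(1))\,\tau+\big(4\sigma\Delta\log H(p)+o(1)\big)\eps^2\ell .
\end{equation}
\end{Lem}

\begin{Prop}\label{alternative}
Let $(r_n,\psi_n)$ satisfy \eqref{critical} for $(H_n,\tau_n)$, with $E_n(r_n)\to E_\infty<\infty$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] $\psi_n$ converges in $C^1$ to an Alexandrov solution of \eqref{main} with $\int H|\psi|^4=E_\infty$.
\item[(b)] $r_n\in\cu$, $\delta(r_n)\to0$, $\eps(r_n)\to0$ and $p(r_n)\to p$, where
\[
\nabla H(p)=0,\qquad\Delta H(p)\le0,\qquad H(p)\ge1/E_\infty .
\]
If all $\tau_n$ vanish, then $\Delta H(p)=0$.
\end{itemize}
\end{Prop}

\begin{proof}
By Proposition \ref{key}, $r_n$ is bounded in $L^2$. Hence so is $\psi_n$.

\emph{Case 1: $\int r_n\to0$.} Then \eqref{keyineq} gives $\omega(r_n)\to1$. By Lemma \ref{stability}, $r_n\in\cu$ and $\delta(r_n)\to0$. Also $\eps(r_n)\to0$, because $\int r_n\to0$. We may assume $p(r_n)\to p$, and then \eqref{value} gives $E_\infty\ge1/H(p)$.

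The left side of \eqref{slope} vanishes, since $r_n$ is critical. Taking $V=\nabla H_n(p(r_n))$ and $\sigma=-1$, we get $a\to0$ and $\Delta\log H(p)\le0$. If $\tau_n=0$, the choice $\sigma=1$ gives the opposite inequality. This is (b).

\emph{Case 2: $\int r_n$ is bounded away from zero.} We use the usual small energy estimate. There is $\eta_0>0$ such that, whenever $\int_Ur^2<\eta_0$, the map $f\mapsto D^{-1}(1_Urf)$ has norm at most $\frac12$ on both $L^4$ and $L^{12}$. If $\psi\in L^4$ solves $D\psi=r\psi$ and $\chi$ is a cut-off function supported in $U$, then
\[
\chi\psi=D^{-1}(1_Ur\chi\psi)+D^{-1}(\nabla\chi\cdot\psi),\qquad\text{so}\quad\|\chi\psi\|_{12}\le C_\chi\|\psi\|_2 .
\]
For our nonlinear equations, local bounds in $W^{1,4}$ and then in $C^{1,1/2}$ follow.

Pass to a subsequence along which $r_n^2$ converges to a measure, and let $Z$ be the finite set of its atoms of mass at least $\eta_0$. We may assume $\psi_n\to\psi$ in $C^1_{loc}(S^2\setminus Z)$. By Fatou's lemma $\psi\in L^4$, so a cut-off argument shows that \eqref{main} holds weakly across $Z$. The estimate above then gives $\psi\in C^{1,1/2}(S^2)$.

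Put $r=H|\psi|^2$. The $L^2$ bound on $r_n$ gives $\int r=\lim\int r_n>0$. By Theorem \ref{PF} and Proposition \ref{nozero}, $\psi$ has no zero, not even on $Z$. So $\log r\in C^1(S^2)$, and $\log r_n\to\log r$ in $C^1_{loc}(S^2\setminus Z)$.

Let $v_n$ be as in Proposition \ref{key}. By \eqref{keyineq}, $\limsup_n\int_K|\nabla v_n|^2\le C$ for every compact $K\subset S^2\setminus Z$, with $C$ independent of $K$. The distributional limit $v$ of $v_n$ thus has $\nabla v\in L^2(S^2\setminus Z)$. But $v$ has a logarithmic pole at each point of $Z$. Therefore $Z=\emptyset$ and $\psi_n\to\psi$ in $C^1(S^2)$. The limit surface is Alexandrov by Lemma \ref{openclosed}, and Proposition \ref{key} gives \eqref{Wbound} in the limit. This is (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
By (HM), $r=H|\psi|^2$ satisfies \eqref{critical} with $\tau=0$. So (1) follows from Proposition \ref{key}. In (2) the energies are bounded by (1), and the hypothesis on $H$ excludes case (b) of Proposition \ref{alternative}.
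\end{proof}

\section{Proof of Theorem \ref{existence} and Corollary \ref{cor}}\label{proofs}

Choose smooth positive functions $H_\tau$ with $H_\tau\to H$ in $C^2$ as $\tau\to0$, and write $E_\tau=E_{H_\tau,\tau}$.

\subsection{The existence theorem}

The following conditional gradient step takes the place of a deformation lemma.

\begin{Lem}\label{descent}
Fix $\tau,\eta,b>0$ and let $\cs=\{E_\tau\le b\}$. There is a continuous map $T:\cs\to\cs$, commuting with scalings and with the isometries that preserve $H_\tau$, such that:
\begin{itemize}
\item[$(1)$] $\|Tr-r\|_2\le\eta\|r\|_2$, and $E_\tau\le E_\tau(r)$ on the segment from $r$ to $Tr$;
\item[$(2)$] if $E_\tau(r_j)-E_\tau(Tr_j)\to0$, then after scaling a subsequence of $r_j$ converges in $L^q$ to a critical weight in $\cs$.
\end{itemize}
\end{Lem}

\begin{proof}
Normalize $\|r\|_*:=(\int r^q/H_\tau)^{1/q}=1$. Then $\lambda(r)$ and $\|r\|_2$ are bounded above on $\cs$. They are also bounded away from zero, since $\omega\ge1$. Normalize $\psi=\psi_r$ by $\int r|\psi|^2=1$. Then $\|\psi\|_4\le C\|r\psi\|_{4/3}\le C\|r\|_2^{1/2}\le C$.

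Let $r+h$ be a weight with $\|h\|_2$ small, and put $f=(r+h)\psi$. We have
\[
\int\frac{|f|^2}{r+h}=1+\int h|\psi|^2,\qquad\int(D^{-1}f,f)=\frac{1+2\int h|\psi|^2}{\lambda(r)}+O(\|h\|_2^2).
\]
So \eqref{rayleigh} gives, uniformly on $\cs$,
\begin{equation}\label{semiconcave}
\lambda(r+h)\le\lambda(r)\Big(1-\int h|\psi|^2+C\|h\|_2^2\Big).
\end{equation}

Let $y$ be the positive multiple of $(H_\tau|\psi|^2)^{1/(q-1)}$ with $\|y\|_*=1$. It maximizes $\int y|\psi|^2$ on the unit ball of $\|\cdot\|_*$, so $m:=\int(y-r)|\psi|^2\in[0,C]$. Define $Tr=r+s_0m(y-r)$ with a small constant $s_0>0$, and extend $T$ homogeneously. The segment from $r$ to $Tr$ lies in the unit ball. Hence \eqref{semiconcave} gives (1), and also $E_\tau(Tr)\le(1-s_0m^2/2)E_\tau(r)$.

In (2) we therefore have $m_j\to0$. The functional $h\mapsto\int h|\psi_j|^2$ has norm $1+m_j$, and it takes the value $1+m_j/2$ at $(r_j+y_j)/2$. By uniform convexity, $\|r_j-y_j\|_q\to0$.

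The spinors $\psi_j/\|\psi_j\|_\infty$ are bounded in $W^{1,q}$, with $q>2$. So they subconverge uniformly to some $\psi\not\equiv0$. Then $r_j$ converges in $L^q$ to a positive multiple $y$ of $(H_\tau|\psi|^2)^{1/(q-1)}$, and $D\psi=\lambda y\psi$ with $\lambda=\lim\lambda(r_j)$. By Proposition \ref{nozero}, $\psi$ has no zero, so $\psi$ and $y$ are smooth. By continuity $\lambda(y)=\lambda$. Thus $y$ is a critical weight in $\cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By $(N)$, the function $H$ is not constant and $\ch$ lies in the interior of $N$. Every Alexandrov solution thus satisfies $4\pi\le\cw<H_{max}\int_{S^2}H|\psi|^4d\vol$. Given the upper bound in \eqref{energy}, the other assertions follow from this, from \cite{LY} and from Remark \ref{embedded}.

Suppose, then, that there is no Alexandrov solution with $\int H|\psi|^4\le1/d$. In five steps we construct a retraction of $\{H\ge d\}$ onto $N$.

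\medskip
\textbf{Step 1. A vector field.} Let $\nu$ be the outer normal of $N$. By (i), the vector $\nabla H/|\nabla H|-\nu$ has positive product with both $\nabla H$ and $-\nu$. So there is a smooth field $V_0$ near $\partial N$ that points strictly into $N$ and satisfies $V_0\cdot\nabla H>0$. Let $\chi$ be a cut-off function supported in this neighborhood and equal to $1$ near $\partial N$. After multiplying $V_0$ by a small constant, its flow from $\partial N$ for times $s\in[-4,4]$ parametrizes a closed collar inside $\{\chi=1\}$. This collar contains no critical point of $H$.

Define $G_N=-s$ on the collar, $G_N=-4$ on the rest of $N$, and $G_N=4$ elsewhere. Thus $N=\{G_N\le0\}$. For small $\tau$, the fields $V_\tau=\chi V_0+(1-\chi)\nabla H_\tau$ satisfy the hypotheses of Lemma \ref{expansion} with a fixed $\Lambda$. Put $C_0=1+1/d$ and take $L$ from that lemma.

\medskip
\textbf{Step 2. The lowest levels.} There is $c_1\in(1/H_{max},1/d)$ such that, for small $\tau$,
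\begin{equation}\label{low}
E_\tau(r)\le c_1\quad\Longrightarrow\quad r\in\cu,\quad\eps(r)<1,\quad p(r)\in N .
\end{equation}
Indeed, let $\tau_n\to0$, $\lambda(r_n)=1$ and $\limsup E_{\tau_n}(r_n)\le1/H_{max}$. H\"older's inequality gives $\limsup\int r_n^2/H\le1/H_{max}$. Since $\int r_n^2\ge1$, we get $\omega(r_n)\to1$ and $\int r_n^2(1/H-1/H_{max})\to0$. By Lemma \ref{stability}, and because $H$ is not constant, $r_n\in\cu$, $\eps(r_n)\to0$ and $\operatorname{dist}(p(r_n),\ch)\to0$. This proves \eqref{low}.

\medskip
\textbf{Step 3. A flow near the bubbles.} For $r\in\cu$ with $\eps<1$, let $p(s)$ be the trajectory of $V_\tau$ starting at $p(r)$. Let $\Phi_s$ be generated by the time dependent field \eqref{field} formed with $p(s)$, $V_\tau(p(s))$ and $\sigma=1$. Then \eqref{deform} defines a continuous semiflow, and $r^s$ has parameters $p(s)$, $e^{-s}\eps$ and $e^{-Ls}\delta$. For small $\rho>0$ put
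\[
G(r)=\min\Big\{4,\ \max\Big\{G_N(p),\ \log\frac{\eps}{\rho},\ \frac1L\log\frac{\delta}{\sqrt\rho}\Big\}\Big\}\quad\text{on }\cu,
\]
and $G=4$ outside $\cu$. This function is $L^2$-continuous. If $|G(r)|\le2$ and $0\le s\le1$, then $G(r^s)=G(r)-s$.

We claim that, if $\rho$ is small and $0<\tau\le\rho^2$, then
\begin{equation}\label{shell}
\frac{d}{ds}\Big|_{s=0}E_\tau(r^s)<0\qquad\text{whenever }|G(r)|\le3\text{ and }c_1\le E_\tau(r)\le C_0 .
\end{equation}
Otherwise there are counterexamples with $\rho\to0$ and $p\to p_0$. Along them \eqref{slope} gives
\begin{equation}\label{shell2}
\Gamma+ca^2\le C\tau+\big(4\Delta\log H(p_0)+o(1)\big)\eps^2\ell=O(\rho^2|\log\rho|).
\end{equation}
Hence $\delta/\sqrt\rho\to0$, and $p_0$ is a critical point, so it lies outside the collar. As $G_N(p)\le3$, we get $p_0\in N$ and eventually $G_N(p)=-4$. Therefore $G(r)=\log(\eps/\rho)$, and $\eps$ is comparable to $\rho$. Now $\tau=o(\eps^2\ell)$, and \eqref{shell2} forces $\Delta H(p_0)\ge0$. By (ii), $p_0\in\ch$. Since $\Gamma\to0$ and $\tau\ell\to0$, \eqref{value} gives $E_\tau(r)\to1/H_{max}<c_1$. This contradiction proves \eqref{shell}. We fix such a $\rho$.

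Choose a continuous $\beta:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $\Theta r=r^{\beta(G(r))}$, with $\Theta r=r$ when $\beta(G(r))=0$. If $G(r)\le1$, then $G(\Theta r)\le0$. Along the path from $r$ to $\Theta r$ the function $G$ does not increase. If $E_\tau(r)<C_0$, then by \eqref{shell} neither does $\max\{E_\tau,c_1\}$.

\medskip
\textbf{Step 4. Location of the critical weights.} There is $c_2\in(1/d,C_0)$ such that, for small $\tau$, every critical weight with $E_\tau\le c_2$ has $G=-4$. To see this, apply Proposition \ref{alternative} to any sequence of critical weights with $\tau_n\to0$ and $E_\infty\le1/d$. Case (a) is excluded by our assumption. In case (b) the limit point is critical, with $H\ge d$ and $\Delta H\le0$. By (ii) it lies in $N$, and it is outside the collar. Thus $G(r_n)=-4$ for large $n$.

\medskip
\textbf{Step 5. The retraction.} Choose $\eps_1\le\rho$ such that $\int b_{x,\eps_1}^2/H<c_2$ for all $x\in\{H\ge d\}$. Then fix $\tau>0$ so small that Steps 1--4 apply and all these bubbles lie in $\cs=\{E_\tau\le c_2\}$. Take $T$ from Lemma \ref{descent}, with $\eta$ so small that $G(r)\le0$ implies $G\le1$ on the segment from $r$ to $Tr$. Put
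\[
P=\Theta\circ T:\cs\to\cs,\qquad\ct=\{r\in\cs:\ G(r)\le0\ \text{ or }\ E_\tau(r)\le c_1\}.
\]
By Step 3, $P(\ct)\subset\ct$. By \eqref{low}, $p$ maps $\ct$ continuously into $N$.

For $r\in\ct$, the path from $r$ through $Tr$ to $Pr$ stays in $\{G\le1\}\cup\{E_\tau\le c_1\}$. On this set $p$ takes values in $\{G_N\le1\}$, which retracts onto $N$. Hence $p\circ P$ and $p$ are homotopic as maps $\ct\to N$.

By Step 4 and Lemma \ref{descent}(2), there is $\theta>0$ with $E_\tau(Tr)\le E_\tau(r)-\theta$ for all $r\in\cs$ with $G(r)\ge0$. So $E_\tau(Pr)\le\max\{E_\tau(r)-\theta,c_1\}$ on $\cs\setminus\ct$. It follows that $P^j(\cs)\subset\ct$ for $j>c_2/\theta$. For such a $j$,
\[
x\longmapsto p\big(P^jb_{x,\eps_1}\big)
\]
is a continuous map $\{H\ge d\}\to N$. Its restriction to $N$ is homotopic to the identity, because $b_{x,\eps_1}\in\ct$ for $x\in N$. Since $N$ is an absolute neighborhood retract, Borsuk's homotopy extension theorem deforms this map into a retraction. This contradicts (iii).
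\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor}]
First let $H$ be a smooth Morse function with $|\nabla H|+|\Delta H|>0$. Let $d'<H_{max}$ be a regular value, possibly below $H_{min}$. Choose a gradient-like field $V$ for $H$ with no trajectory between two saddles. The levels of two critical points that are not joined by a trajectory can be interchanged without altering $V$ \cite[Section 4]{Mi}. Doing this repeatedly, we obtain a function on $\{H\ge d'\}$ that increases along $V$ and has the same critical points, in the following descending order: maxima, saddles with $\Delta H<0$, saddles with $\Delta H>0$, minima.

A suitable regular superlevel set $N$ of this function contains exactly those critical points in $\{H\ge d'\}$ at which $\Delta H<0$. On $\partial N$ the field $V$ points inward and $V\cdot\nabla H>0$, so (i) holds.

(1) For $H$ as above, take $0<d=d'<H_{min}$. Then (ii) holds, $N\ne S^2$, and the Euler characteristic of $N$ is the total index in question. A retract of $S^2$ is connected and simply connected. So if $N$ were a retract, it would be a disc and the index would be $1$. Thus Theorem \ref{existence} applies. For general $H$, approximate it in $C^2$ by smooth Morse functions. Both hypotheses persist, and Theorem \ref{apriori} allows us to pass to the limit.

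(2) Take $d=H(x)$ and $d'$ slightly larger. Again (ii) holds. The domain $N\subset\{H>d\}$ contains a maximum point of each of the two components joined at $x$. So two components of $N$ lie in one component of $\{H\ge d\}$, which gives (iii).

(3) Average $H_\tau$ over the closure of the group, and apply Lemma \ref{descent} with $b=E_\tau(1)$. The weights $T^j1$ are invariant and their energies do not increase. By part (2) of that lemma there is an invariant critical weight with $E_\tau\le\int1/H_\tau$. Now let $\tau\to0$. In case (b) of Proposition \ref{alternative}, the concentration point would be fixed by the whole group. So case (a) occurs.
\end{proof}

\section{Appendix}

\subsection{The eigenvalue near a constant weight}

\begin{Lem}\label{second}
If $1+w$ is a weight with $\int w=0$ and $\delta=\|w\|_2$ small, then
\[
\frac{d}{dt}\Big|_{t=1}\log\lambda(1+tw)=-2\int w(-\Delta)^{-1}w+O(\delta^3).
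\]
\end{Lem}

\begin{proof}
Put $\lambda=\lambda(1+w)$. Testing \eqref{rayleigh} with $(1+w)\xi$, as in Proposition \ref{key}, gives $\lambda\le1$. Also $\lambda^2(1+\delta^2)=\omega\ge1$. Hence $\lambda=1+O(\delta^2)$.

Write a first eigenspinor as $\psi=\xi+\zeta$, with $\xi\in\ker(D-1)$ and $\zeta\perp\ker(D-1)$. From $(D-1)\zeta=(\lambda-1+\lambda w)\psi$ we get $\|\zeta\|_4\le C\delta\|\psi\|_4$. We may thus normalize $|\xi|=1$, and then $(D-1)\zeta=w\xi+O(\delta^2)$ in $L^{4/3}$.

Let $y=(-\Delta)^{-1}w$, with $\int y=0$. By \eqref{killing}, the spinor $D(y\xi)=y\xi+\nabla y\cdot\xi$ is orthogonal to $\ker(D-1)$, and $D-1$ maps it to $w\xi$. So it equals $\zeta$ up to $O(\delta^2)$ in $L^4$. Therefore $|\psi|^2=1+2y+O(\delta^2)$ in $L^2$, and \eqref{variation} gives the claim.
\end{proof}

\subsection{Proof of Lemma \ref{expansion}}

Constants depend only on $H$, $C_0$ and $\Lambda$, and $n$ is large. We work in the coordinate $z$ centered at $p$, in which the measure has density $\pi^{-1}(1+|z|^2)^{-2}$. Put $\phi=\phi_{p,\eps}$, $y=\min\{1,\eps|z|\}$ and $e=\eps(1+a\sqrt\ell)$. Direct integration gives
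\begin{equation}\label{moments}
\int y=O(\eps),\qquad\int y^2=2\eps^2\ell+O(\eps^2),\qquad\int y^4=O(\eps^2).
\end{equation}

\emph{The value of the functional.} Changing variables, we obtain
\[
E_n(r)=\lambda(1+w)^q\,\frac{A\,\eps^{-\tau}}{H_n(p)},\qquad A=\int K(1+w)^q,\qquad
K=\frac{H_n(p)}{H_n(\eps z)}\Big(\frac{1+\eps^2|z|^2}{1+|z|^2}\Big)^{\tau}.
\]
We have $C^{-1}\eps^{2\tau}\le K\le C$ and $|K-1|\le C\big(ay+y^2+\tau\log(1+|z|^2)\big)$. Hence $\|K-1\|_2\le C(e+\tau)$. Let $\gamma=((1+w)^{q-1}-1)w$, so that $\Gamma=\int\gamma$. Since $w>-1$ and $q\ge2$,
\begin{equation}\label{convex}
\gamma\ge w^2,\qquad0\le(1+w)^q-1-qw\le q\gamma .
\end{equation}
As $\int w=0$, it follows that $A\ge1-o(1)$ and $|A-1|\le C(e+\tau+\Gamma)$. Also $\lambda(1+w)\to1$. The hypothesis $E_n(r)\le C_0$ now bounds both $A$ and $\eps^{-\tau}$. This proves \eqref{value}, and shows that $K\ge c_0>0$.

\emph{The derivative.} Since $\operatorname{div}X=-2\sigma\,p\cdot x$, the same change of variables with $\Phi_s\circ\phi$ gives
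\[
A\,\frac{d}{ds}\Big|_{s=0}\log E_n(r^s)=I_1-LqI_2,
\]
where, with $Y=-X(\log H_n)+\sigma\tau\,p\cdot x$,
\[
I_1=\int(Y\circ\phi)K(1+w)^q,\qquad I_2=A\,\frac{d}{dt}\Big|_{t=1}\log\lambda(1+tw)+\int K(w+\gamma).
\]

\emph{Estimate of $I_1$.} Put $\tilde Y=Y\circ\phi-Y(p)$. The rotational part of $X$ contributes $O(ay)$ to $\tilde Y$, and the term with $\tau$ contributes $O(\tau y^2)$. The remaining part of $Y$ is bounded. For $|z|\le1$ it equals
\[
\sigma\,z\cdot\nabla_z\log H_n=\sigma\,z\cdot\nabla_z\log H_n(0)+\sigma\nabla_z^2\log H_n(0)[z,z]+o(|z|^2),
\]
where the remainder is uniform in $n$ as $z\to0$. The linear term has mean zero on circles, and $\Delta_z=4\Delta$ at $z=0$. So \eqref{moments} gives $|\tilde Y|\le C$, $\|\tilde Y\|_2\le Ce$ and
\[
\int\tilde Y=\big(4\sigma\Delta\log H(p)+o(1)\big)\eps^2\ell+O(a\eps).
\]
Moreover $Y(p)\le-a^2/C+\sigma\tau$. Using \eqref{convex} and $\delta^2\le\Gamma$, we obtain, for some $c>0$,
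\begin{equation}\label{I1}
I_1\le-2ca^2+\sigma A\tau+\big(4\sigma\Delta\log H(p)+o(1)\big)\eps^2\ell+C_1\Gamma+C(e^2+\tau^2+a\eps).
\end{equation}

\emph{Estimate of $I_2$.} Let $M$ be $(-\Delta)^{-1/2}$ composed with the projection onto spherical harmonics of degree at least two. It has norm $6^{-1/2}$ on $L^2$, and it is bounded from $L^{4/3}$ to $L^2$. Write $w=\sqrt Kw+(1-\sqrt K)w$, and note that $\|1-\sqrt K\|_4\to0$. Since $w\perp1,x_1,x_2,x_3$, we get
\[
2\int w(-\Delta)^{-1}w=2\|Mw\|_2^2\le\frac13\int Kw^2+o(\delta^2).
\]
Also $|A-1|\delta^2+\delta^3=o(\Gamma)$ and $|\int Kw|\le C(e+\tau)\delta$. Lemma \ref{second} therefore gives
\begin{equation}\label{I2}
I_2\ge\frac23\int K\gamma-o(\Gamma)-C(e+\tau)\delta\ge\frac{c_0}{2}\Gamma-C(e^2+\tau^2).
\end{equation}

Choose $L=(C_1+1)/c_0$. Since $e^2+a\eps=o(a^2+\eps^2\ell)$ and $\tau^2=o(\tau)$, the inequalities \eqref{I1} and \eqref{I2} give \eqref{slope}. \qed

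\end{document}
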